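\documentclass[11pt,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\hs}{\mathcal{H}^s}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\KL}{\mathrm{KL}}
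\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\kmix}{k_{\mathrm{mix}}}
\newcommand{\xo}{x^{0,N}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Cutoff and optimal cost of the MALA algorithm out of stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Metropolis-adjusted Langevin algorithm (MALA) is studied here from a deterministic starting point, for $N$-dimensional discretizations of a measure with density $e^{-\Psi}$ relative to a Gaussian measure on a Hilbert space. Kuntz, Ottobre and Stuart found its diffusion limit at step size $\ell N^{-1/2}$ when $\nabla\Psi$ is bounded and Lipschitz, and asked whether boundedness is needed. We prove the limit for every continuously differentiable $\Psi$ whose Langevin equation does not explode. We then determine the cost of the algorithm in total variation. For a class of non-convex potentials that contains theirs, the chain exhibits cutoff, with an explicit location and profile that do not depend on $\Psi$. For Lipschitz gradients we minimize the mixing time over all step sizes, with sharp constants. The minimum has order $N^{1/2}\log N/\sqrt{\log\log N}$ from an underdispersed point. It has order $N^{1/3}\log N$ from a typical point of the Gaussian measure and from an overdispersed point, and the optimal acceptance rates in these two cases are $0.574$ and $0.508$.
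\end{abstract}

\section{Introduction}
\subsection{Context}
A Metropolis--Hastings algorithm samples a target measure by proposing moves and accepting them with a probability that enforces detailed balance. In MALA \cite{RT} the proposal is an Euler step of size $\delta$ for a Langevin diffusion. In high dimension $N$ one wants to know how to choose $\delta$, and how many steps are then needed.

Diffusion limits give one approach. For product targets and a stationary start, Roberts and Rosenthal \cite{RR} found the scaling $\delta\propto N^{-1/3}$ and the optimal acceptance rate $0.574$. Pillai, Stuart and Thi\'ery \cite{PST} extended this to targets with density $e^{-\Psi}$ relative to a Gaussian measure, where $\Psi$ has bounded second derivative. Out of stationarity, Christensen, Roberts and Rosenthal \cite{CRR} showed for Gaussian targets that a start near the mode calls for $\delta\propto N^{-1/2}$. Jourdain, Leli\`evre and Miasojedow \cite{JLM} considered more general products, and observed that much larger steps are accepted from an overdispersed start. The work closest to ours is that of Kuntz, Ottobre and Stuart \cite{KOS}, who obtained the non-stationary limit at $\delta=\ell N^{-1/2}$ for changes of measure from a Gaussian. They require $\nabla\Psi$ to be bounded and Lipschitz, and leave the removal of boundedness as an open problem. A diffusion limit concerns bounded time intervals and a weak topology, so it does not by itself bound the distance to the target. The conclusion about cost in \cite{KOS} accordingly rests on an assumption about long-time behaviour.

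A second approach is to bound mixing times directly. Up to logarithms, MALA mixes from a warm start in $N^{1/3}$ steps for Gaussian and nearly Gaussian targets \cite{Chewi,TY}, and in $N^{1/2}$ steps for well-conditioned log-concave targets \cite{Chewi,WSC}. Without a warm start, the worst case over the latter class is $N$ steps \cite{CDWY,LST}. For Gaussians, \cite{LST} gives a lower bound of order $\sqrt{N/\log N}$ on the relaxation time. Deterministic starts in sets of high target probability are treated in \cite{Ob}, for a kinetic variant. Modified proposals can achieve dimension-free rates for changes of measure from a Gaussian \cite{Eb,HSV}; our subject is the standard proposal.

Cutoff is an abrupt drop of the total variation distance from $1$ to $0$. Its profile for the Ornstein--Uhlenbeck process is computed in \cite{BCL}. For Langevin diffusions and the proximal sampler, cutoff criteria are available for Lipschitz perturbations of strongly convex potentials; see \cite{Ped} and the references there. These processes have no accept--reject step, and we know of no earlier cutoff theorem for MALA.

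In this paper we solve the problem left open in \cite{KOS}, prove cutoff for MALA, and find the smallest mixing time that any step size can achieve.

\subsection{Setting and the Main Result}
Let $\h$ be a separable Hilbert space with orthonormal basis $\{\phi_j\}$, and let $\cC\phi_j=\lambda_j^2\phi_j$ with $\lambda_j>0$. Write $x_j=\langle x,\phi_j\rangle$, and let $\h^r$ be the space with norm $\|x\|_r^2=\sum_j j^{2r}x_j^2$. We fix $s\ge0$ such that
\begin{equation}\label{trace}
A^2:=\sum_j j^{2s}\lambda_j^2<\infty ,
\end{equation}
and a functional $\Psi:\hs\to\R$. Let $\PP^N$ be the projection onto $X^N=\mathrm{span}\{\phi_1,\dots,\phi_N\}$. The target is the measure on $X^N$ given by
\[
\pi^N(dx)\propto e^{-\Psi(x)}\pi_0^N(dx),\qquad \pi_0^N=\cN(0,\PP^N\cC\PP^N).
\]
The MALA chain $\{x^{k,N}\}_{k\ge0}$ starts at a deterministic point $\xo$ and uses the proposal
\begin{equation}\label{proposal}
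y=(1-\delta)x-\delta g(x)+\sqrt{2\delta}\,\xi,\qquad g=\PP^N\cC\nabla\Psi,\quad \xi\sim\pi_0^N .
\end{equation}
The associated Langevin equation is
\begin{equation}\label{SPDE}
dz=-\bigl(z+\cC\nabla\Psi(z)\bigr)dt+\sqrt2\,dW,\qquad z(0)=x^0,
\end{equation}
where $W$ is a Brownian motion with covariance $\cC$. By \eqref{trace}, $W$ takes values in $\hs$. We write
\[
|x|^2=\sum_j x_j^2/\lambda_j^2,\qquad S^{0,N}=|\xo|^2/N .
\]
A draw from the target has $|x|^2/N$ close to $1$, so $S^{0,N}$ measures the dispersion of the starting point. For $\eps\in(0,1)$ put
\[
d_N(k)=\|\mathrm{Law}(x^{k,N})-\pi^N\|_{\TV},\qquad \kmix(\eps)=\inf\{k:d_N(k)\le\eps\}.
\]
Finally, let $\Phi$ be the standard normal distribution function, and set
\[
h_\ell(S)=\ell\bigl(1\wedge e^{\ell^2(S-1)/2}\bigr),\qquad
\vartheta(\varrho)=\frac12\int_0^\varrho\frac{e^r-1}{r}\,dr .
\]

\medskip
\noindent{\bf Main Result.} {\em Let $\xo=\PP^Nx^0$ with $x^0\in\hs$, and suppose that $S^{0,N}\to S^0<\infty$.
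\begin{enumerate}
\item Let $\delta=\ell/\sqrt N$. Suppose only that $\Psi$ is continuously differentiable and that \eqref{SPDE} does not explode. Then the chain, interpolated linearly with time step $N^{-1/2}$, converges weakly in $C([0,T];\hs)$ to the solution, started at $(x^0,S^0)$, of
\begin{equation}\label{KOSlimit}
dx=-h_\ell(S)\bigl(x+\cC\nabla\Psi(x)\bigr)dt+\sqrt{2h_\ell(S)}\,dW,\qquad dS=2(1-S)h_\ell(S)\,dt .
\end{equation}
\item Let $\delta=\ell/\sqrt N$, and let $\Psi$ satisfy Assumption \ref{ass:growth}. Then, uniformly in $k$,
\begin{equation}\label{profile}
d_N(k)=2\Phi\Bigl(\tfrac12\sqrt{|\xo|^2e^{-2t}+\tfrac N2e^{-4t}}\Bigr)-1+o(1),\qquad
t=\frac{\ell k}{\sqrt N}-\vartheta\Bigl(\frac{\ell^2(1-S^0)_+}{2}\Bigr).
\end{equation}
\item If in addition $\nabla\Psi$ is Lipschitz, then for every $\eps\in(0,1)$
\[
\inf_{\delta>0}\kmix(\eps)\sim
\begin{cases}
\sqrt{\dfrac{(1-S^0)N}{32\log\log N}}\;\log\bigl(N+|\xo|^4\bigr)&\text{if }S^0<1,\\[2ex]
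c_1N^{1/3}\log N&\text{if }|S^{0,N}-1|\le N^{-1/2+o(1)},\\[.5ex]
c_2N^{1/3}\log N&\text{if }S^0>1,
\end{cases}
\]
where $c_1\approx0.64$ and $c_2\approx0.54$ are defined in \eqref{constants}.
\end{enumerate}}

\begin{remark}
We comment on the scope of these statements.
\begin{itemize}
\item Equation \eqref{KOSlimit} is the limit found in \cite{KOS}. Part 1 removes both their boundedness and their Lipschitz hypothesis, and their power law for $\lambda_j$. Non-explosion is needed for the limit to be defined.
\item Assumption \ref{ass:growth} covers every potential allowed in \cite{KOS}, every potential that is bounded below and has Lipschitz gradient, and many of superquadratic growth. No convexity is required.
\item By Part 2, the cost at $\delta=\ell/\sqrt N$ has order $\sqrt N\log N$. The low acceptance rate of the transient phase contributes only the additive delay $\vartheta$. Up to this delay, \eqref{profile} is the profile of the Ornstein--Uhlenbeck process; compare \cite{BCL}.
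\item Section \ref{sec:main} gives Parts 1 and 2 for general sequences of step sizes, including $\ell N^{-1/3}$ when the start is not underdispersed. It also allows $S^{0,N}\to\infty$.
\item By the law of the iterated logarithm, the middle case of Part 3 applies to $\cN(0,\cC)$-almost every $x^0$.
\item For step sizes beyond the range of Theorem \ref{thm:cutoff} we prove only the lower bounds needed for Part 3. We do not claim that Assumption \ref{ass:growth} is necessary for cutoff.
\end{itemize}
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:notation} fixes notation and hypotheses, and Section \ref{sec:limit} introduces the limiting equations. Section \ref{sec:main} states the theorems and outlines their proofs. Section \ref{sec:prelim} analyses the Gaussian target, and Section \ref{sec:change} compares a general target with the Gaussian one. The three theorems are proved in Sections \ref{sec:proof1}--\ref{sec:proof3}. Appendix \ref{app:large} rules out large step sizes.

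\section{Notation, Algorithm, and Assumptions}\label{sec:notation}
\subsection{Notation}
From now on $\|\cdot\|$ means $\|\cdot\|_s$. We regard $X^N$ as a Euclidean space with scalar product $x\cdot y=\sum_jx_jy_j/\lambda_j^2$ and norm $|\cdot|$. For this structure $\pi_0^N$ is the standard Gaussian measure and $g$ is the gradient of $\Psi$. With $\|h\|_*=\|\cC^{-1}h\|_{-s}$ we have
\begin{equation}\label{norms}
|x\cdot h|\le\|x\|\,\|h\|_*,\qquad \|x\|\le A|x|,\qquad |h|\le A\|h\|_*,\qquad \|g(x)\|_*\le\|\nabla\Psi(x)\|_{-s}.
\end{equation}
For $\xi\sim\pi^N_0$, \eqref{trace} gives $\sup_N\E e^{c\|\xi\|^2}<\infty$ for some $c>0$. We set
\[
V(x)=|x|^2/N-1,\qquad \sigma^2=\delta^3N/2 .
\]
The letters $c,C,p$ denote positive constants independent of $N$, and $K$ denotes a quantity of the form $Ce^{C\sigma^2}$. All of them may change from line to line. We write ``w.h.p.'' for ``with probability tending to one'', and $O_P(1)$ for ``bounded in probability''.

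Besides Pinsker's inequality and the chain rule for the relative entropy $\KL$, we use
\begin{equation}\label{entineq}
\nu_1(E)\le\frac{\KL(\nu_1|\nu_2)+\log2}{\log(1/\nu_2(E))}.
\end{equation}
We also use Talagrand's inequality \cite{Tal}: any law $\nu$ on $X^N$ can be coupled with $\pi_0^N$ so that the mean squared distance in $|\cdot|$ is at most $2\KL(\nu|\pi_0^N)$.

\subsection{The Algorithm}
The proposal \eqref{proposal}, whose density we denote by $q(x,y)$, is accepted with probability $\alpha(x,\xi)=1\wedge e^{Q(x,\xi)}$. Expanding the Hastings ratio gives
\begin{equation}\label{Q}
\begin{split}
Q(x,\xi)&=-\cT(x,y)-\tfrac\delta4\bigl(|y+g(y)|^2-|x+g(x)|^2\bigr),\\
\cT(x,y)&=\Psi(y)-\Psi(x)-\tfrac12(y-x)\cdot\bigl(g(x)+g(y)\bigr).
\end{split}
\end{equation}
This defines the chain even when $e^{-\Psi}$ is not integrable. Let $P$ be its kernel and $\bar\alpha(x)=\E\alpha(x,\xi)$. A subscript $0$ on $Q,q,\alpha,\bar\alpha$ refers to the case $\Psi=0$. With $w^+=(1-\delta)w+\sqrt{2\delta}\,\xi$,
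\begin{equation}\label{Q0}
Q_0(w,\xi)=-\frac\delta4\bigl(|w^+|^2-|w|^2\bigr)
=\Bigl(\frac{\delta^2}2-\frac{\delta^3}4\Bigr)|w|^2-\frac{(1-\delta)\delta^{3/2}}{\sqrt2}\,w\cdot\xi-\frac{\delta^2}2|\xi|^2 .
\end{equation}

We work with the chain of accepted moves, or \emph{jump chain}; see for instance \cite{DR}. Let $\tau_n$ be the time of the $n$-th acceptance, with $\tau_0=0$, and put $\hat x_n=x^{\tau_n,N}$. Let $\eta_n$ be the noise in the accepted proposal from $\hat x_n$. Given the past, $\eta_n$ has law $\alpha(\hat x_n,\xi)\pi_0^N(d\xi)/\bar\alpha(\hat x_n)$. Given the whole jump chain, the variables $\tau_{n+1}-\tau_n$ are independent and geometric with means $1/\bar\alpha(\hat x_n)$. The kernel $\hat P$ of the jump chain is reversible with respect to $\hat\pi\propto\bar\alpha\,\pi^N$.

As is usual for equations with additive noise \cite{DZ}, we separate the linear part. Write $\hat x_n=w_n+h_n$, where $w_0=\xo$, $h_0=0$ and
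\begin{equation}\label{wh}
w_{n+1}=(1-\delta)w_n+\sqrt{2\delta}\,\eta_n,\qquad h_{n+1}=(1-\delta)h_n-\delta g(w_n+h_n).
\end{equation}
Thus $w$, $h$ and $\hat x$ are functions of the sequence $(\eta_n)$. We consider two laws for this sequence. The first, $\Pb$, is its true law. Under the second, $\Pb_0$, the conditional law of $\eta_n$ is $\nu_{w_n}$, where
\[
\nu_w(d\xi)=\alpha_0(w,\xi)\,\pi_0^N(d\xi)/\bar\alpha_0(w).
\]
Under $\Pb_0$, $(w_n)$ is exactly the jump chain of MALA for the Gaussian target.

\subsection{Assumptions}
The diffusion limit needs only the first of the two hypotheses on $\Psi$ below.

\begin{assumption}\label{ass:C1}
The functional $\Psi$ is Fr\'echet differentiable, and $\nabla\Psi:\hs\to\h^{-s}$ is continuous.
\end{assumption}

\begin{assumption}\label{ass:growth}
Assumption \ref{ass:C1} holds and, for all $x,y\in\hs$,
\[
\Psi(x)\ge-C(1+\|x\|),\qquad \|\nabla\Psi(x)-\nabla\Psi(y)\|_{-s}\le C(1+\|x\|+\|y\|)^p\|x-y\| .
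\]
Moreover, at least one of the following holds:
\begin{enumerate}
\item[(a)] $\nabla\Psi$ is globally Lipschitz;
\item[(b)] $\langle\nabla\Psi(x+h),h\rangle\ge-|h|^2-C(1+\|x\|)^p$ whenever $x\in\hs$ and $|h|<\infty$.
\end{enumerate}
\end{assumption}

Under Assumption \ref{ass:growth} we have $d\pi^N/d\pi_0^N\le Ce^{C\|x\|}$. This density is therefore bounded in every $L^r(\pi_0^N)$, $r<\infty$, uniformly in $N$. In particular, sets of vanishing $\pi_0^N$-measure have vanishing $\pi^N$-measure.

\begin{example}
Given the polynomial bound on $\nabla\Psi$, condition (b) holds for every convex $\Psi$. Assumption \ref{ass:growth} also holds for $\Psi(x)=\int_0^1F(x(r))\,dr$, where $F$ is a polynomial of even degree $d$ with positive leading coefficient, the Gaussian measure is Brownian bridge, and $\frac12-\frac1d<s<\frac12$. Indeed $\hs\subset L^d$ and $F'(a+b)b\ge-C(1+|a|^d)$.
\end{example}

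The last hypothesis concerns the starting points and the step sizes $\delta=\delta_N>0$.

\begin{assumption}\label{ass:step}
We have $\sup_N\|\xo\|<\infty$, $S^{0,N}=O(N^p)$ and
\[
\delta^3N+\delta^2N(1-S^{0,N})_+=o(\log N).
\]
\end{assumption}

If $\lambda_j$ obeys a power law, the bound on $S^{0,N}$ is automatic. Assumption \ref{ass:step} implies $\delta\le N^{-1/3+o(1)}$ and $K=N^{o(1)}$.

\section{The Limiting Equations}\label{sec:limit}
By \eqref{norms}, the drift $\cC\nabla\Psi$ is bounded in the Cameron--Martin norm $|\cdot|$ wherever $\nabla\Psi$ is bounded. If $\nabla\Psi$ is bounded, Girsanov's theorem \cite{DZ} therefore gives a weak solution of \eqref{SPDE}, unique in law. In general, it shows that the law of a solution stopped on leaving an open set on which $\nabla\Psi$ is bounded depends only on $\nabla\Psi$ on that set. We say that \eqref{SPDE} \emph{does not explode} if it has a weak solution with paths in $C([0,\infty);\hs)$. This holds when $\nabla\Psi$ is Lipschitz. It also holds under Assumption \ref{ass:growth}(b), since the continuous analogue of \eqref{wh} gives $\frac{d}{dt}|h|^2\le C(1+\|w\|)^p$.

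We next define a scalar equation that plays the role of the equation for $S$ in \eqref{KOSlimit}, for general step sizes. Let $G_0\sim\cN(0,1)$. For $u\in\R$ put $\Gamma=u-\sigma^2/2+\sigma G_0$ and
\[
a_\sigma(u)=\E[1\wedge e^\Gamma],\qquad m_\sigma(u)=\E[\Gamma(1\wedge e^\Gamma)]/a_\sigma(u).
\]
We shall use the normalized weight
\[
\omega(r)=\frac{1\wedge e^{u-\sigma^2/2+\sigma r}}{1\wedge e^{u-\sigma^2/2}} .
\]
Its logarithm is concave and $\sigma$-Lipschitz, and vanishes at $0$. For a random variable $G$, the symbols $\E^*$ and $\Var^*$ refer to the law of $G$ reweighted by $\omega(G)$.

\begin{lemma}\label{lem:am}
For $\sigma>0$ and $u\in\R$ the following hold.
\begin{enumerate}
\item[(i)] $m_\sigma(0)=0$, $|m_\sigma(u)-u|\le\sigma^2/2$, and $m_\sigma'(u)=\Var^*G_0$. This variance lies in $[1/K,1]$, is at least $1-K\sigma$, and is jointly continuous in $(\sigma,u)\in[0,\infty)\times\R$. At $u=0$ it equals
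\[
\kappa_\sigma:=1+\frac{\sigma^2}4-\frac{\sigma\,\Phi'(\sigma/2)}{2\,\Phi(-\sigma/2)} .
\]
\item[(ii)] $\log a_\sigma$ is $1$-Lipschitz, $a_\sigma(0)=2\Phi(-\sigma/2)$, $a_\sigma(u)\le e^{u/2-\sigma^2/8}$, and $|\log a_\sigma(u)-u\wedge0|\le C(\sigma+\sigma^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The reweighted density of $\Gamma$ at $r$ is proportional to $\exp(-(r-u)^2/(2\sigma^2)-|r|/2)$. The first three claims follow by symmetry, integration by parts and differentiation in $u$, respectively. A law with log-concave density relative to $\cN(0,1)$ has variance at most $1$ \cite{BL}. The two lower bounds follow from $e^{-\sigma|r|}\le\omega(r)\le e^{\sigma|r|}$, which in particular bounds the reweighted density of $G_0$ by $K$. Continuity follows by dominated convergence. The values at $u=0$ are Gaussian integrals. For the rest of (ii), use that $r\mapsto r\wedge0$ is $1$-Lipschitz and at most $r/2$.
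\end{proof}

Let $u(t)$, which depends on $N$, solve
\begin{equation}\label{ODE}
u'=-2m_\sigma(u),\qquad u(0)=\tfrac12\delta^2N(S^{0,N}-1).
\end{equation}
Put $v(t)=\delta u(t)/\sigma^2$. Then $v(0)=S^{0,N}-1$ and $v'=b(v)$, where $b(v)=-2\delta\sigma^{-2}m_\sigma(\sigma^2v/\delta)$. By Lemma \ref{lem:am},
\begin{equation}\label{b}
b(0)=0,\qquad -2\le b'\le-2/K,\qquad |b(v)+2v|\le\delta .
\end{equation}
So $v$ keeps its sign, and $|v|$ decays at an exponential rate between $2/K$ and $2$. Define
\begin{equation}\label{kD}
k_N(t)=\frac1\delta\int_0^t\frac{dr}{a_\sigma(u(r))},\qquad
D_N(t)^2=|\xo|^2e^{-2t}+\frac N2\,v(t)^2 .
\end{equation}
Under Assumption \ref{ass:step} we have $1\le\delta k_N'\le N^{o(1)}$. The function $D_N$ decreases to $0$ from $D_N(0)\ge\sqrt{N/2}$.

\section{Main Theorems and Heuristics of Proofs}\label{sec:main}
Extend $k\mapsto x^{k,N}$ to real $k$ by linear interpolation.

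\begin{theorem}\label{thm:diff}
Let Assumptions \ref{ass:C1} and \ref{ass:step} hold, let $\xo\to x^0$ in $\hs$, and suppose that \eqref{SPDE} does not explode. Then, for every $T>0$, the process $t\mapsto x^{k_N(t),N}$ converges weakly in $C([0,T];\hs)$ to the solution $z$ of \eqref{SPDE}. In particular, if $\delta=\ell/\sqrt N$ and $S^{0,N}\to S^0<\infty$, then $t\mapsto x^{t\sqrt N,N}$ converges weakly to the solution $x$ of \eqref{KOSlimit}.
\end{theorem}

\begin{theorem}\label{thm:cutoff}
Let Assumptions \ref{ass:growth} and \ref{ass:step} hold, and let $\delta^3N$ be bounded. Then
\[
\lim_{N\to\infty}\ \sup_{t\ge0}\,\Bigl|d_N\bigl(\lfloor k_N(t)\rfloor\bigr)-\bigl(2\Phi(D_N(t)/2)-1\bigr)\Bigr|=0 .
\]
\end{theorem}

Let $a(\ell)=2\Phi(-\sqrt{\ell^3/8})$, the stationary acceptance rate at $\delta=\ell N^{-1/3}$. Let $\kappa(\ell)$ be the value of $\kappa_\sigma$ at $\sigma^2=\ell^3/2$.

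\begin{cor}\label{cor}
Under the hypotheses of Theorem \ref{thm:cutoff}, fix $\eps\in(0,1)$.
\begin{enumerate}
\item[(i)] If $\delta^2N=o(\log N)$ and $\varrho=\frac12\delta^2N(1-S^{0,N})_+$, then
\[
\delta\,\kmix(\eps)=\tfrac14\log\bigl(N+|\xo|^4\bigr)+\vartheta(\varrho)+O(1).
\]
If $\delta=\ell/\sqrt N$ and $S^{0,N}\to S^0\in[0,\infty]$, then \eqref{profile} holds uniformly in $k$.
\item[(ii)] If $\delta N^{1/3}\to\ell>0$ and $|S^{0,N}-1|\le N^{-1/2+o(1)}$, then $\kmix(\eps)\sim N^{1/3}\log N/(2\ell a(\ell))$.
\item[(iii)] If $\delta N^{1/3}\to\ell>0$ and $S^{0,N}\to S^0\in(1,\infty)$, then
\[
\kmix(\eps)\sim\frac{N^{1/3}\log N}{\ell}\Bigl(\frac16+\frac1{a(\ell)}\max\Bigl\{\frac13,\frac1{12\kappa(\ell)}\Bigr\}\Bigr).
\]
\end{enumerate}
\end{cor}

Define
\begin{equation}\label{constants}
c_1=\min_{\ell>0}\frac1{2\ell a(\ell)},\qquad c_2=\min_{\ell>0}\frac1\ell\Bigl(\frac16+\frac1{3a(\ell)}\Bigr).
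\end{equation}
Both functions are strictly convex in $\log\ell$. The first is minimal at $\ell_1\approx1.36$, where $a\approx0.574$. The second is minimal at $\ell_2\approx1.52$, where $a\approx0.508$ and $\kappa\approx0.60$.

\begin{theorem}\label{thm:opt}
Let Assumption \ref{ass:growth} hold with alternative (a), let $\sup_N\|\xo\|<\infty$, and fix $\eps\in(0,1)$. Put $k_N^*=\inf_{\delta>0}\kmix(\eps)$.
\begin{enumerate}
\item[(i)] If $S^{0,N}\to S^0<1$, then $k_N^*\sim\log(N+|\xo|^4)/(4\delta^*)$, where $\delta^*=\sqrt{\dfrac{2\log\log N}{(1-S^{0,N})N}}$.
\item[(ii)] If $|S^{0,N}-1|\le N^{-1/2+o(1)}$, then $k_N^*\sim c_1N^{1/3}\log N$.
\item[(iii)] If $S^{0,N}\to S^0\in(1,\infty)$, then $k_N^*\sim c_2N^{1/3}\log N$.
\end{enumerate}
These values are attained asymptotically at $\delta^*$, $\ell_1N^{-1/3}$ and $\ell_2N^{-1/3}$, respectively.
\end{theorem}

\subsection{Heuristics}
This subsection is only a guide to the proofs. For $C^1$ potentials, $Q(\hat x_n,\xi)$ differs from $Q_0(w_n,\xi)$ by $o(\sqrt\delta)$. Each accepted noise therefore contributes $o(\delta)$ to the relative entropy between $\Pb_0$ and $\Pb$, and over $T/\delta$ accepted moves the two laws cannot be distinguished. This replaces the moment estimates for which \cite{KOS} needs a bounded gradient.

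Under $\Pb_0$, rotational symmetry reduces $w_n$ to two numbers: its length, and its component along $\xo$. At $n=t/\delta$ their standardized displacements from equilibrium form a vector of length $D_N(t)$, and about $k_N(t)$ steps of the algorithm have elapsed. The remainder $h_n$ stays bounded in $|\cdot|$, and the chain forgets a bounded displacement after a large multiple of $1/\delta$ moves. Since mixing takes of order $\delta^{-1}\log N$ moves, $\Psi$ does not affect the profile.

\section{Preliminary Estimates and Analysis of the Acceptance Probability}\label{sec:prelim}
Assumption \ref{ass:step} is in force in Sections \ref{sec:prelim}--\ref{sec:proof2}, and $N$ is large. The horizon $T\ge1$ may depend on $N$, subject to $T=N^{o(1)}$, and $n$ ranges over $0\le n\le T/\delta$. In this section we work under $\Pb_0$.

\subsection{One accepted move}
\begin{lemma}\label{lem:onestep}
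Let $w\in X^N$, $V=V(w)$ and $u=\sigma^2V/\delta$. Let $\Delta=V(w^+)-V$, where the noise has law $\nu_w$. Then, uniformly in $w$,
\begin{gather}
|\E\Delta-\delta b(V)|\le K\delta^2\bigl(|V|+o(\sqrt\delta)\bigr),\qquad \Var\Delta\le K\delta(1+|V|)/N,\label{drift}\\
|\bar\alpha_0(w)/a_\sigma(u)-1|\le K\sqrt{\delta(1+u_-)} .\label{acc}
\end{gather}
If $|V|\le1$, then also $\E(\Delta-\E\Delta)^4\le K\delta^2/N^2$ and $|\frac N{8\delta}\Var\Delta-m_\sigma'(u)|\le K(|V|+\sqrt\delta)$.
\end{lemma}
\begin{proof}
For $\xi\sim\pi_0^N$ put $\chi=(N-|\xi|^2)/\sqrt{2N}$ and $G_1=-w\cdot\xi/|w|$, using any unit vector if $w=0$. By \eqref{Q0},
\begin{equation}\label{G}
Q_0=u-\frac{\sigma^2}2+\sigma G,\qquad G=(1-\delta)\sqrt{1+V}\,G_1+\sqrt\delta\,\chi-\frac{\sigma V}2,\qquad \Delta=-\frac{2\delta^2}{\sigma^2}Q_0 .
\end{equation}
Passing from $\pi_0^N$ to $\nu_w$ amounts to reweighting by $\omega(G)$.

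Suppose that $|V|\le1$. Up to an $L^2$ error $O(N^{-1/2})$, $\chi$ is a normalized i.i.d.\ sum independent of $G_1$. By the central limit theorem and convergence of second moments, it can be coupled within $o(1)$ in $L^2$ to a standard normal variable independent of $G_1$. Since $|(1-\delta)^2(1+V)+\delta-1|\le|V|+C\delta$, we obtain a coupling of $G$ and $G_0$ with
\[
\eps_0:=\|G-G_0\|_{L^2}\le C(1+\sigma)|V|+o(\sqrt\delta).
\]
Both variables have exponential moments of order $C(1+\sigma)$ bounded by $K$. Hence $\E\omega(G)$ and $\E\omega(G_0)$ are at least $1/K$, and $\E^*G^4\le K$.

The functions $\omega(r)$ and $r(\omega(r)-1)$ have derivatives bounded by $\sigma(1+2|r|)e^{\sigma|r|}$. By Cauchy--Schwarz, their expectations at $G$ and at $G_0$ differ by at most $K\sigma\eps_0$. For $r^2\omega(r)$ the difference is at most $K\eps_0$. As $\E G=-\sigma V/2$, it follows that
\[
|\E^*G-\E^*G_0|\le K\sigma(|V|+\eps_0),\quad |\Var^*G-\Var^*G_0|\le K(|V|+\eps_0),\quad
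\Bigl|\frac{\bar\alpha_0(w)}{a_\sigma(u)}-1\Bigr|\le K\sigma\eps_0 .
\]
With $2\delta^2/\sigma=\sqrt{8\delta/N}$, this gives all the moment bounds for $|V|\le1$. It also gives \eqref{acc} for $V\le\sqrt\delta$, because $\sigma|V|\le\sqrt{\delta u_-}$ when $V<0$.

For any random variable $X$ with positive mean,
\begin{equation}\label{cheb}
1-\E[1\wedge e^X]\le\E X_-\le\Var X/(4\E X).
\end{equation}
If $V\ge\sqrt\delta$, then $Q_0$ and $\Gamma$ have mean at least $u/2$ and variance at most $C\sigma^2(1+V)$. So $\bar\alpha_0(w)$ and $a_\sigma(u)$ are both $1-O(\sqrt\delta)$, which completes the proof of \eqref{acc}.

Finally let $V\ge1$. Since $\alpha_0$ is a $1$-Lipschitz function of $Q_0$, reweighting changes the mean of $Q_0$ by at most $\Var Q_0/\bar\alpha_0\le C\sigma^2V$. The reweighted variance obeys the same bound. Now \eqref{G} and \eqref{b} give \eqref{drift}.
\end{proof}

The next lemma compares the accepted noise with a Gaussian one. Its proof couples two Langevin diffusions synchronously, a device also used in \cite{KMP}.

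\begin{lemma}\label{lem:couple}
There is a coupling of $\eta\sim\nu_w$ and $\xi\sim\pi_0^N$ such that, for every seminorm $\fp$ on $X^N$ and every $r\ge1$,
\[
\sqrt{2\delta}\,\|\fp(\eta-\xi)\|_{L^r}\le2\delta^2\bigl(\fp(w)+\|\fp(\xi)\|_{L^r}\bigr).
\]
\end{lemma}
\begin{proof}
The function $\log\alpha_0(w,\cdot)$ is concave. Its gradient is almost everywhere $F=-\delta^{3/2}2^{-1/2}w^+\mathbf 1_{Q_0<0}$, which grows linearly. Let $(Y_t)_{t\in\R}$ be the stationary Langevin diffusion $dY=(-Y+F(Y))dt+\sqrt2\,dB$, whose marginal is $\nu_w$. Put $\eta=Y_0$ and $\xi=\sqrt2\int_{-\infty}^0e^t\,dB_t$. Then $\eta-\xi=\int_{-\infty}^0e^tF(Y_t)\,dt$. By Minkowski's inequality and stationarity,
\[
\sqrt{2\delta}\,\|\fp(\eta-\xi)\|_{L^r}\le\delta^2\bigl\|\fp\bigl((1-\delta)w+\sqrt{2\delta}\,\eta\bigr)\bigr\|_{L^r}.
\]
Write $\eta=\xi+(\eta-\xi)$ on the right and absorb the last term into the left side.
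\end{proof}

\subsection{The Gaussian jump chain}
We construct $\Pb_0$ from the Brownian motion $W$. Put $\xi_n=\delta^{-1/2}\PP^N(W((n+1)\delta)-W(n\delta))$. Given $(w_n,\xi_n)$, draw $\eta_n$ according to Lemma \ref{lem:couple}, using independent randomness revealed at time $(n+1)\delta$. Let $\varepsilon_n=\sqrt{2\delta}(\eta_n-\xi_n)$. Let $\bar w_n$ be the Gaussian process defined like $w_n$, with $\xi_n$ in place of $\eta_n$.

\begin{lemma}\label{lem:weak}
For every seminorm $\fp$ and every $r\ge1$,
\begin{equation}\label{wbar}
\|\fp(w_n-\bar w_n)\|_{L^r}\le C\delta\bigl(n\delta e^{-n\delta}\fp(w_0)+\|\fp(\xi)\|_{L^r}\bigr).
\end{equation}
Moreover, the moments of $\|w_n\|$ are bounded uniformly in $n$ and $N$, $\E\sum_n\|\varepsilon_n\|\le C\delta T$, and $\max_n\|w_n\|/(1+n\delta)=O_P(1)$.
\end{lemma}
\begin{proof}
We have $\|\fp(\bar w_n)\|_{L^r}\le e^{-n\delta}\fp(w_0)+2\|\fp(\xi)\|_{L^r}$. By Lemma \ref{lem:couple}, the left side $e_n$ of \eqref{wbar} satisfies
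\[
e_{n+1}\le(1-\delta+2\delta^2)e_n+2\delta^2\bigl(e^{-n\delta}\fp(w_0)+3\|\fp(\xi)\|_{L^r}\bigr).
\]
As $n\delta^2\le\delta T\to0$, iteration gives \eqref{wbar}. Taking $\fp=\|\cdot\|$ gives the next two claims. For the last one, note that $\|w_n-\bar w_n\|\le\sum_i\|\varepsilon_i\|$. Doob's inequality gives $\E\max_{j\le n\delta\le j+1}\|\bar w_n\|^2\le C$ for each $j$, and we sum over $j$ with weights $(1+j)^{-2}$.
\end{proof}

\begin{lemma}\label{lem:radius}
We have $|V(w_n)-v(n\delta)|\le N^{-1/8}|v(n\delta)|+R_n$, where $R_n=O_P(\sqrt{K/N})$ uniformly in $n$, and $\max_nR_n=O_P(\sqrt{KT/N})$. Moreover, w.h.p.,
\begin{equation}\label{accpath}
\bar\alpha_0(w_{\lfloor t/\delta\rfloor})=a_\sigma(u(t))\bigl(1+O(N^{-1/20})\bigr)\qquad\text{for all }t\le T.
\end{equation}
\end{lemma}
\begin{proof}
Write $V_n=V(w_n)$, and let $\E_n$ denote expectation given $w_0,\dots,w_n$. Suppose first that $v(0)\le3$. Let $v_n^+$ and $v_n^-$ be the larger and the smaller of the two numbers $v((1\pm N^{-1/7})n\delta)$. By \eqref{b}, $v_n^\pm=v(n\delta)(1+o(N^{-1/8}))$ and
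\[
\pm\bigl(v^\pm_{n+1}-v^\pm_n-\delta b(v^\pm_n)\bigr)\ge(N^{-1/7}/K-C\delta)\,\delta|v_n^\pm| .
\]
For large $N$ the right side exceeds the error $K\delta^2|v_n^\pm|$ in \eqref{drift}. Stop the chain when $V_n>4$. Before that time, $U_n=V_n-v_n^+$ satisfies
\begin{align*}
\E_nU_{n+1}&\le U_n+\delta\bigl(b(V_n)-b(v_n^+)\bigr)+K\delta^2|U_n|+K\delta N^{-1/2}\\
&\le(1-\delta/K)(U_n)_++K\delta N^{-1/2}.
\end{align*}
We use $\E X_+^2\le(\E X)_+^2+\Var X$, the convexity of the square and \eqref{drift} to get
\[
\E_n(U_{n+1})_+^2\le(1-\delta/K)(U_n)_+^2+K\delta/N .
\]
Iteration bounds the mean of $(U_n)_+^2$, on the event that the chain has not been stopped, by $K/N$. Also, the stopped process $(U_n)_+^2+K(T-n\delta)/N$ is a nonnegative supermartingale, so its maximum is $O_P(KT/N)$. In particular, w.h.p.\ the chain is never stopped. The same argument applies to $v_n^--V_n$, and we take $R_n=(V_n-v_n^+)_++(v_n^--V_n)_+$.

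If $v(0)>3$, let $n_1$ be the first $n$ with $v(n\delta)\le2$, or $\lfloor T/\delta\rfloor$ if that is smaller. Consider the ratio $V_n/v(n\delta)$ before time $n_1$. While it lies in $[\frac12,2]$, its increments have conditional mean $O(K\delta^2)$ and variance $O(K\delta/N)$, by \eqref{b} and \eqref{drift}. By Doob's inequality it stays within $N^{-1/4}$ of $1$ up to time $n_1$, w.h.p. If $n_1<\lfloor T/\delta\rfloor$, we apply the first case from time $n_1$. The solution of $v'=b(v)$ started at $V_{n_1}$ is a time translate of $v(n_1\delta+\cdot)$ by $O(KN^{-1/4})$, so the two differ by a factor $1+o(N^{-1/8})$.

It follows that, w.h.p., $u_n=\sigma^2V_n/\delta$ satisfies $|u_n-u(t)|\le2N^{-1/8}(1+|u(t)|)$ for $n=\lfloor t/\delta\rfloor$ and all $t\le T$. By \eqref{acc}, it remains to compare $a_\sigma(u_n)$ with $a_\sigma(u(t))$. If $|u(t)|\le N^{1/16}$, use that $\log a_\sigma$ is Lipschitz. Otherwise $u(t)>N^{1/16}$, and both values are $1-O(\sigma^2N^{-1/16})$ by \eqref{cheb}.
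\end{proof}

For a unit vector $e\in X^N$, which may depend on $N$, put
\begin{equation}\label{Z}
Z(x)=\bigl(\sqrt{N/2}\,V(x),\ e\cdot x\bigr)\in\R^2 .
\end{equation}

\begin{lemma}\label{lem:OU}
Suppose that $\sigma\to\sigma_\infty<\infty$ and that $Z(w_0)$ converges. Let $\Lambda=\operatorname{diag}(2\kappa_{\sigma_\infty},1)$. Then $Z(w_{\lfloor t/\delta\rfloor})$ converges weakly, as a process on bounded time intervals, to the solution of $dZ=-\Lambda Z\,dt+\sqrt{2\Lambda}\,dB$.
\end{lemma}
\begin{proof}
By the diffusion approximation theorem \cite[Section 7.4]{EK}, it suffices to check the following, uniformly for $Z(w)$ in bounded sets: the increment of $Z$ has mean $-\delta\Lambda Z(w)+o(\delta)$, covariance $2\delta\Lambda+o(\delta)$ and fourth moment $O(\delta^2)$.

For such $w$ we have $u=O(\delta^2\sqrt N)\to0$. Lemmas \ref{lem:am} and \ref{lem:onestep} then give the claims for the first coordinate, and show that $\nu_w\le C\pi_0^N$. Lemma \ref{lem:couple} with $\fp(x)=|e\cdot x|$ gives the claims for the second coordinate. By rotational symmetry, the covariance of the first increment with the vector $w^+$ is parallel to $w$. It has length $O(\delta)$ by Cauchy--Schwarz. Its component along $e$ is therefore $O(\delta|e\cdot w|/|w|)=o(\delta)$.
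\end{proof}

\section{Change of Measure Argument}\label{sec:change}
Let $x=w+h$. The proposal from $x$ is $y=w^++h^+$, where $h^+=(1-\delta)h-\delta g(x)$. With $f=h+g(x)$ and $f^+=h^++g(y)$, formulas \eqref{Q} and \eqref{Q0} give
\begin{equation}\label{diffQ}
Q(x,\xi)-Q_0(w,\xi)=-\cT(x,y)-\tfrac\delta4\bigl(2w^+\cdot f^++|f^+|^2-2w\cdot f-|f|^2\bigr).
\end{equation}
By \eqref{norms}, the right side can be estimated without using the large quantity $|w|$. Under Assumption \ref{ass:growth}, for all $\delta\le1$,
\begin{equation}\label{polyQ}
|Q(w+h,\xi)-Q_0(w,\xi)|\le C\delta\bigl(1+\|w\|+\|h\|_*+\|\xi\|\bigr)^p,
\end{equation}
with $p=2$ in case (a). Here we used that $|\cT|$ is at most $\|y-x\|^2$ times the local Lipschitz constant of $\nabla\Psi$.

We need an elementary bound on relative entropy. Let $F_1,F_2$ be positive integrable functions, let $\nu_1,\nu_2$ be the laws with densities proportional to them, and put $L=\log(F_1/F_2)$. Since $\log r\le r-1$, and $e^{-L}-1+L\le L^2$ for $L\ge-1$,
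\begin{equation}\label{KL}
\KL(\nu_1|\nu_2)=\nu_1(L)+\log\nu_1(e^{-L})\le\nu_1(L^2)+\frac{\int_{\{L<-1\}}F_2}{\int F_1}.
\end{equation}

\begin{prop}\label{prop:change}
Suppose that for every $\eps>0$ there are numbers $\theta_N=o(\sqrt{\delta/T})$ such that, for large $N$ and with $\Pb_0$-probability at least $1-\eps$,
\begin{equation}\label{hyp}
|Q(\hat x_n,\xi)-Q_0(w_n,\xi)|\le\theta_N(1+\|\xi\|)^p\qquad\text{for all }\xi\in X^N
\end{equation}
holds at every $n\le T/\delta$. Then the total variation distance between the laws of $(\eta_n)_{n\le T/\delta}$ under $\Pb$ and under $\Pb_0$ tends to $0$. Moreover, w.h.p.\ under $\Pb$,
\begin{equation}\label{clock}
\delta\max_{n\le T/\delta}|\tau_n-k_N(n\delta)|\le N^{-1/25}.
\end{equation}
\end{prop}
\begin{proof}
Call $n$ good if \eqref{hyp} holds, $\|w_n\|\le1/\delta$ and $\bar\alpha_0(w_n)\ge1/N$. This depends only on $\eta_0,\dots,\eta_{n-1}$. By Lemmas \ref{lem:weak} and \ref{lem:radius}, all $n$ are good with $\Pb_0$-probability at least $1-\eps-o(1)$.

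At a good $n$, apply \eqref{KL} with $F_1=\alpha_0(w_n,\cdot)$ and $F_2=\alpha(\hat x_n,\cdot)$, integrating against $\pi_0^N$. Then $|L|\le\theta_N(1+\|\xi\|)^p$, so $\nu_1(L^2)\le C\theta_N^2$ by Lemma \ref{lem:couple}. The last term of \eqref{KL} is at most $CN\exp(-c\theta_N^{-2/p})$, which is $O(\theta_N^2)$ because $\theta_N\le N^{-1/7}$. So the relative entropy of one step is $O(\theta_N^2)$. The equality in \eqref{KL} also gives
\begin{equation}\label{accratio}
\bar\alpha(\hat x_n)=\bar\alpha_0(w_n)\bigl(1+O(\theta_N)\bigr).
\end{equation}
Let $\Pb'$ use the transitions of $\Pb_0$ before the first bad $n$, and those of $\Pb$ from then on. By the chain rule, $\KL(\Pb'|\Pb)\le C\theta_N^2T/\delta\to0$. Also $\|\Pb'-\Pb_0\|_\TV\le\eps+o(1)$. As $\eps$ is arbitrary, the first claim follows.

By \eqref{accpath} and \eqref{accratio}, the conditional mean of $\tau_n$ given the jump chain is $k_N(n\delta)(1+O(N^{-1/20}))$ for all $n$, w.h.p. Its conditional variance is then at most $N^{o(1)}/\delta$. Since $\delta k_N(T)\le N^{o(1)}$, Kolmogorov's inequality gives \eqref{clock}.
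\end{proof}

\section{Proof of Theorem \ref{thm:diff}}\label{sec:proof1}
In this section $T$ is fixed and arbitrary.

\subsection{Bounded gradient}
Suppose that $\nabla\Psi$ is bounded and continuous. Under $\Pb_0$,
\[
\hat x_n=\xo-\delta\sum_{i<n}\hat x_i-\delta\sum_{i<n}g(\hat x_i)+\sqrt2\,\PP^NW(n\delta)+\sum_{i<n}\varepsilon_i .
\]
Interpolate linearly with time step $\delta$. The last sum tends to $0$ by Lemma \ref{lem:weak}, and the Brownian term converges uniformly to $\sqrt2W$. The sum involving $g$ is uniformly Lipschitz in time for the norm $|\cdot|$, whose balls are compact in $\hs$. So the last three terms are tight in $C([0,T];\hs)$.

The equation is linear in $\hat x$ once these terms are given, and its solution map converges uniformly on compact sets to that of the corresponding integral equation. Hence $(\hat x,W)$ is tight, and by continuity of $\nabla\Psi$ every limit $(z,W)$ satisfies \eqref{SPDE}. Future increments of $W$ are independent of the past of $(\hat x,W)$, and this property passes to the limit. Thus $z$ is the weak solution.

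By tightness, for each $\eps>0$ there is a compact set $\cK\subset\hs$ that contains all the $\hat x_n$ with $\Pb_0$-probability at least $1-\eps$. The function
\[
\varpi(r)=\sup\bigl\{\|\nabla\Psi(y)-\nabla\Psi(x)\|_{-s}:x\in\cK,\ \|y-x\|\le r\bigr\}
\]
is bounded and tends to $0$ with $r$. In particular $\varpi(r)\le\varpi(\delta^{1/4})+C\delta^{-1/4}r$. A proposal from $x\in\cK$ satisfies $\|y-x\|\le C\sqrt\delta(1+\|\xi\|)$ and $|\cT(x,y)|\le2\|y-x\|\varpi(\|y-x\|)$. Also $\|h_n\|_*\le C$ by \eqref{wh}. So \eqref{diffQ} gives \eqref{hyp} with $p=2$ and
\[
\theta_N=C\sqrt\delta\bigl(\varpi(\delta^{1/4})+\delta^{1/4}\bigr)=o(\sqrt\delta).
\]
By Proposition \ref{prop:change}, the jump chain converges to $z$ under $\Pb$ as well. By \eqref{clock} and $\delta k_N'\ge1$, the number of acceptances up to time $k_N(t)$ is $(t+o(1))/\delta$, in probability and locally uniformly in $t$. This proves the first assertion for bounded gradients.

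\subsection{Localization}
For general $\Psi$, choose a compact set $\cK$ that contains $z([0,T+1])$ with probability at least $1-\eps$. Both $\Psi$ and $\nabla\Psi$ are locally bounded. Covering $\cK$ by finitely many small balls and multiplying $\Psi$ by a smooth cutoff, we obtain $r>0$ and a $C^1$ functional $\tilde\Psi$, with bounded gradient, that equals $\Psi$ on the $3r$-neighbourhood of $\cK$. By Section \ref{sec:limit}, the two diffusions have the same law until they leave this neighbourhood.

By the case already proved, for large $N$ the $\tilde\Psi$-chain stays within $r$ of $\cK$ up to time $k_N(T)+1$ with probability at least $1-2\eps$. It makes at most $N^{o(1)}/\delta$ proposals in this time. A proposal from that neighbourhood moves by more than $r$ with probability at most $Ce^{-c/\delta}$. Outside these events, the $\Psi$-chain driven by the same random variables coincides with the $\tilde\Psi$-chain. Letting $\eps\to0$ proves the first assertion.

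Now let $\delta=\ell/\sqrt N$ and $S^{0,N}\to S^0<\infty$. Then $\sigma\to0$, and Lemma \ref{lem:am} gives, locally uniformly,
\[
\frac{k_N(t)}{\sqrt N}\longrightarrow\int_0^t\frac{dr}{h_\ell(1+(S^0-1)e^{-2r})}.
\]
Let $\Theta$ be the inverse of the limit and put $S(t)=1+(S^0-1)e^{-2\Theta(t)}$. Then $\Theta'=h_\ell(S)$, so $(z\circ\Theta,S)$ solves \eqref{KOSlimit}. \qed

\section{Proof of Theorem \ref{thm:cutoff}}\label{sec:proof2}
Assumption \ref{ass:growth} is now in force.

\subsection{Analysis of the nonlinear part}
The two lemmas of this subsection do not need $\sigma$ to be bounded.

\begin{lemma}\label{lem:poly}
Under $\Pb_0$ we have $\max_n(\|w_n\|+\|h_n\|_*)/(1+n\delta)^p=O_P(1)$ for some $p$. Consequently the conclusions of Proposition \ref{prop:change} hold for every $T=N^{o(1)}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:weak} we may work on the event that $\|w_n\|\le M(1+n\delta)$ for all $n$. Let $\mathcal E(h)=\frac12|h|^2+\Psi(h)$ in case (a), and $\mathcal E(h)=\frac12|h|^2$ in case (b). In both cases $\mathcal E(h)\ge\frac14|h|^2-C$, and $\nabla\mathcal E$ is Lipschitz for $|\cdot|$, uniformly in $N$. Moreover
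\[
-\nabla\mathcal E(h)\cdot\bigl(h+g(w+h)\bigr)\le C(1+\|w\|)^p .
\]
In case (b) this is the hypothesis. In case (a) the left side is at most $\frac14|g(w+h)-g(h)|^2\le C\|w\|^2$. Hence
\[
\mathcal E(h_{n+1})-\mathcal E(h_n)\le C_M\delta(1+n\delta)^p+C\delta^2|h_n+g(\hat x_n)|^2 .
\]
For large $N$, the last term is at most $\delta$ as long as $|h_n|$ is bounded by a fixed polynomial in $T$. By induction, $\mathcal E(h_n)\le\mathcal E(0)+(C_M+1)(1+n\delta)^{p+1}$. This bounds $\|\hat x_n\|$ polynomially in $n\delta$, and $\|h_n\|_*\le\max_{i<n}\|g(\hat x_i)\|_*$ gives the first claim. By \eqref{polyQ}, \eqref{hyp} then holds with $\theta_N=\delta N^{o(1)}$.
\end{proof}

Polynomial growth is not enough for cutoff. We improve it by comparison with a stationary diffusion.

\begin{lemma}\label{lem:tight}
Under $\Pb_0$ we have $|h_n|=O_P(1)$, uniformly in $n\le T/\delta$.
\end{lemma}
\begin{proof}
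Let $O$ solve $dO=-O\,dt+\sqrt2\,\PP^NdW$, with $O_0\sim\pi^N$ independent of everything else. Put
\[
H_t=-\int_0^te^{-(t-r)}g(\hat x_{\lfloor r/\delta\rfloor})\,dr,\qquad Y_t=O_t+H_t,\qquad
I=\int_0^T|g(Y_t)-g(\hat x_{\lfloor t/\delta\rfloor})|^2dt .
\]
Let $n=\lfloor t/\delta\rfloor$. The kernel $r\mapsto e^{-(t-r)}$ on $[0,t]$ differs from its discrete counterpart in \eqref{wh} by $O(\delta)$ in $L^1$ and by $O(\sqrt\delta)$ in $L^2$. Together with \eqref{wbar}, this shows that each $L^m$ norm of $\|O_t-w_n\|$ is $O(e^{-t}+\sqrt\delta)$. On the event $\Omega_M$ that the maximum in Lemma \ref{lem:poly} is at most $M$, it also gives $|H_t-h_n|\le C_M\delta(1+T)^p\le\sqrt\delta$. By the local Lipschitz bound,
\[
\E[I;\Omega_M]\le C_M\int_0^T(1+t)^p(e^{-2t}+\delta)\,dt\le C_M .
\]
Thus $I=O_P(1)$.

The process $Y$ satisfies $dY=-(Y+g(\hat x_{\lfloor t/\delta\rfloor}))dt+\sqrt2\,\PP^NdW$. Apply Girsanov's theorem up to the time at which the integral defining $I$ exceeds $M'$. Under the new law $\mathbb Q$, and up to that time, $Y$ coincides with a stationary Langevin diffusion for $\pi^N$. Also $\E_{\mathbb Q}(d\Pb_0/d\mathbb Q)^2\le e^{M'/2}$. Put $J_t=\int_0^te^{-(t-r)}|g(Y_r)|\,dr$. Since $\pi^N(|g|)\le C$, the Cauchy--Schwarz and Markov inequalities give
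\[
\Pb_0(J_t>R,\ I\le M')\le e^{M'/4}(C/R)^{1/2}.
\]
So $J_t=O_P(1)$ uniformly in $t$. Finally, $|h_n|\le J_t+\sqrt I+\sqrt\delta$ on $\Omega_M$.
\end{proof}

\subsection{Regularity in space and time}
For the rest of the section $\sigma$ is bounded. Let $n_*=\lfloor1/\delta\rfloor$, $\cR=\hat P^{n_*}$ and
\[
\cG_M=\{x\in X^N:\|x\|\le M,\ |V(x)|\le MN^{-2/5}\}.
\]
Every sequence of starting points in $\cG_M$ satisfies Assumption \ref{ass:step}. The preceding results therefore hold uniformly over such starting points. By \eqref{acc}, \eqref{polyQ} and \eqref{accratio},
\begin{equation}\label{accG}
\bar\alpha(x)=a_\sigma(0)+o(1)\ge c\qquad\text{uniformly on }\cG_M .
\end{equation}
The next proof uses coupling by change of measure, as in \cite{ATW}.

\begin{lemma}\label{lem:harnack}
For all $M,\eps>0$ there is $\eps'>0$ with the following property for large $N$. If $x,x'\in\cG_M$, $|x-x'|\le M$ and $\cR(x,E)\le\eps'$, then $\cR(x',E)\le\eps$.
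\end{lemma}
\begin{proof}
Let $x'_n$ be the jump chain from $x'$, with noises $\eta_n$. By \eqref{norms},
\begin{equation}\label{Vwh}
|V(w+h)-V(w)|\le C(\|w\|+\|h\|_*)^2/N .
\end{equation}
So Lemmas \ref{lem:radius} and \ref{lem:poly} give an $M'$ such that $x'_n\in\cG_{M'}$ for all $n\le n_*$, with probability at least $1-\eps/2$.

Put $\rho_n=(1-n/n_*)(x-x')$ and $\tilde x_n=x_n'+\rho_n$, so that $\tilde x_0=x$ and $\tilde x_{n_*}=x'_{n_*}$. The move from $\tilde x_n$ to $\tilde x_{n+1}$ has the form \eqref{proposal} with noise $\eta_n+\sqrt\delta\,\zeta_n$, where
\[
\sqrt2\,\delta\,\zeta_n=\rho_{n+1}-(1-\delta)\rho_n+\delta\bigl(g(\tilde x_n)-g(x_n')\bigr).
\]
While $x'_n\in\cG_{M'}$ we have $|\zeta_n|\le C$. To compare this move with $\hat P(\tilde x_n,\cdot)$, apply \eqref{KL}, with Lebesgue measure, to
\[
F_1(\xi)=\alpha(x'_n,\xi)e^{-|\xi|^2/2},\qquad F_2(\xi)=\alpha(\tilde x_n,\xi+\sqrt\delta\zeta_n)e^{-|\xi+\sqrt\delta\zeta_n|^2/2}.
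\]
By \eqref{Q0}, by \eqref{polyQ} with $h=0$, and since $\delta^2\sqrt N\le C\sqrt\delta$,
\[
|L(\xi)|\le C\sqrt\delta\,\bigl(1+|\zeta_n\cdot\xi|+|\rho_n\cdot\xi|+\|\xi\|^p\bigr).
\]
The bracket has bounded second moment under $\pi_0^N$ and under its translate by $-\sqrt\delta\zeta_n$. By \eqref{accG} and Chebyshev's inequality, both terms on the right of \eqref{KL} are $O(\delta)$.

Now follow $\tilde x_n$ until $x'_n$ leaves $\cG_{M'}$, and use the kernel $\hat P$ afterwards. Over $n_*$ steps this process has relative entropy at most $C$ with respect to the jump chain from $x$. By \eqref{entineq}, $\cR(x',E)\le\eps/2+(C+\log2)/\log(1/\eps')$.
\end{proof}

\begin{lemma}\label{lem:time}
Let $l\to\infty$ as $N\to\infty$, and let $l'=o(l)$. Then $\max_{|i-l|\le l'}|P^i\varphi-P^l\varphi|\to0$ in $L^2(\pi^N)$, uniformly over $\varphi:X^N\to[0,1]$.
\end{lemma}
\begin{proof}
Let $F=P^l(I-P)\varphi$, so that $|F|\le1$. The maximum is at most $|F|+\sum_{|i-l|\le l'}|P^i(I-P^2)\varphi|$. Since $P$ is a self-adjoint contraction of $L^2(\pi^N)$, the operator $P^i(I-P^2)$ has norm at most $2/i$. So the sum tends to $0$ in $L^2$, and
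\[
\pi^N(F^2)=\pi^N\bigl(F\,(I+P)F\bigr)-\pi^N(F\,PF)\le2/l-\pi^N(F\,PF).
\]
It remains to show that $\pi^N(F\,PF)\ge-o(1)$. Rejections contribute a nonnegative amount. Acceptances contribute the integral of $F(x)F(y)$ against $\pi^N(x)q(x,y)\alpha$, where we identify measures with their densities. We claim that this kernel is within $o(1)$, in $L^1(dx\,dy)$, of
\[
\frac{e^{-(\Psi(x)+\Psi(y))/2}}{\pi_0^N(e^{-\Psi})}\,\pi_0^N(x)q_0(x,y)\bigl(1\wedge e^{-\delta(|y|^2-|x|^2)/4}\bigr).
\]
Indeed, $q(x,\cdot)$ and $q_0(x,\cdot)$ are within $C\sqrt\delta|g(x)|$ in $L^1$. Both $\Psi(y)-\Psi(x)$ and $Q+\delta(|y|^2-|x|^2)/4$ tend to $0$ in probability, the latter by \eqref{Q} and \eqref{norms}. The exponentials of $-\Psi$ are uniformly integrable, and the claim follows.

The displayed kernel has the form
\[
\psi(x)\psi(y)\,e^{(1-\delta)x\cdot y/(2\delta)}\min\bigl\{e^{-\delta|x|^2/4},e^{-\delta|y|^2/4}\bigr\}
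\]
for a positive function $\psi$. It is a product of positive semidefinite kernels, and so is itself positive semidefinite.
\end{proof}

\subsection{The jump chain in the cutoff window}
Both $d_N$ and $D_N$ are nonincreasing. It therefore suffices to fix $D\in(0,\infty)$, define $t_N$ by $D_N(t_N)=D$, and prove that
\begin{equation}\label{goal}
d_N(\lfloor k_N(t_N)\rfloor)\longrightarrow2\Phi(D/2)-1 .
\end{equation}
By \eqref{b}, $t_N$ has order $\log N$, and we take $T=\log^2N$. In \eqref{Z} let $e=\xo/|\xo|$, or any unit vector if $\xo=0$. Passing to a subsequence, we may assume that $\sigma$ converges and that
\[
\bigl(\sqrt{N/2}\,v(t_N),\ |\xo|e^{-t_N}\bigr)\longrightarrow\mu=(\mu^{(1)},\mu^{(2)}),\qquad|\mu|=D .
\]
By Lemma \ref{lem:am}, the same vector at time $t_N-j+o(1)$ converges to $\mu_j=\exp(j\Lambda)\mu$. Put
\[
f_j(x)=\exp\bigl(\mu_j\cdot Z(x)-|\mu_j|^2/2\bigr).
\]
For fixed $j$ and $r$, these functions are bounded in $L^r(\pi_0^N)$ and in $L^r(\pi^N)$ as $N\to\infty$. Since $e^{-t_N}\|\xo\|\to0$, we have
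\begin{equation}\label{esmall}
\mu^{(2)}\|e\|\longrightarrow0 .
\end{equation}

\begin{prop}\label{prop:jump}
If $n_0\delta=t_N+o(1)$, then $\|\mathrm{Law}(\hat x_{n_0})-f_0\pi^N\|_\TV\to0$ under $\Pb$. Moreover, under $\pi^N$, $\mu\cdot Z$ converges in law to $\cN(0,D^2)$.
\end{prop}
\begin{proof}
Let $n_j=n_0-jn_*$.

\emph{Step 1: under $\Pb_0$, $Z(w_{n_j})$ converges in law to $\cN(\mu_j,I)$.} Apply Lemma \ref{lem:radius}, and \eqref{wbar} with $\fp(x)=|e\cdot x|$. They show that $Z(w_{n_i})-\mu_i$ is tight for each $i$, and that its limit laws, over all $i$, form a tight family. By Lemma \ref{lem:OU} and the Markov property, every limit of $Z(w_{n_j})-\mu_j$ is obtained by running the Ornstein--Uhlenbeck process for time $i-j$ from a member of this family. Let $i\to\infty$.

\emph{Step 2: a coupling at bounded distance.} Consider the affine map
\[
\mathsf A_jx=\bigl(1+\mu_j^{(1)}/\sqrt{2N}\bigr)x+\mu_j^{(2)}e .
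\]
If $\xi\sim\pi_0^N$, then $Z(\mathsf A_j\xi)$ also converges in law to $\cN(\mu_j,I)$. The laws of $w_{n_j}$ and of $\mathsf A_j\xi$ are invariant under rotations fixing $e$. Coupling their values of $Z$ and giving them the same direction in $e^\perp$, we get $|w_{n_j}-\mathsf A_j\xi|\to0$ in probability.

By Talagrand's inequality, $\xi$ can be coupled with $\zeta\sim\pi^N$ so that $\E|\xi-\zeta|^2\le C$. Put $x'=\mathsf A_j\zeta$. Combining these couplings with Lemmas \ref{lem:weak}, \ref{lem:poly} and \ref{lem:tight}, we obtain the following under $\Pb$. For each $\eps>0$ there is an $M$, \emph{independent of $j$}, such that for each $j$ and large $N$
\begin{equation}\label{coupling}
\Pb\bigl(\hat x_{n_j},x'\in\cG_M,\ |\hat x_{n_j}-x'|\le M\bigr)\ge1-\eps .
\end{equation}

Expanding the Gaussian density shows that the law of $\mathsf A_j\xi$ has density $f_j(1+o(1))$ relative to $\pi_0^N$, in probability. The density of $x'$ has the additional factor $e^{-\Psi(\mathsf A_j^{-1}x)}/\pi_0^N(e^{-\Psi})$. By \eqref{esmall}, $\|\mathsf A_j^{-1}x-x\|\le o(1)(1+\|x\|)$. All these densities are bounded in $L^2(\pi_0^N)$, so
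\begin{equation}\label{lawx}
\|\mathrm{Law}(x')-f_j\pi^N\|_\TV\longrightarrow0 .
\end{equation}
In particular $\pi^N(f_0)\to1$. The same is true with $\mu$ replaced by any real multiple of $\mu$. This proves the second assertion of the proposition.

\emph{Step 3: $\|(f_j\pi^N)\cR^j-f_0\pi^N\|_\TV\to0$.} By \eqref{accG}, $d\hat\pi/d\pi^N$ is bounded and tends to $1$ in probability. By reversibility, it therefore suffices to show that $\cR^jf_j-f_0\to0$ in $L^1(\hat\pi)$.

Under $\hat\pi$, both $\|x\|$ and $Z(x)$ are tight. Start the jump chain at points where they are bounded. By Lemma \ref{lem:poly}, \eqref{norms}, \eqref{Vwh} and \eqref{esmall}, the difference $\mu_j\cdot(Z(\hat x_n)-Z(w_n))$ tends to $0$ on bounded time intervals, and $Z(w_n)$ has the limit of Lemma \ref{lem:OU} under $\Pb$ too. That limit satisfies
\[
\E\bigl[e^{\mu_j\cdot Z_j-|\mu_j|^2/2}\,\big|\,Z_0\bigr]=e^{\mu\cdot Z_0-|\mu|^2/2}.
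\]
Apply weak convergence to $f_j\wedge R$ and let $R\to\infty$. The truncation error in $L^1(\hat\pi)$ is $O(1/R)$, by invariance of $\hat\pi$ and the $L^2$ bound on $f_j$.

\emph{Step 4: the bounded displacement is forgotten.} Fix $\eps>0$. Take $M$ from \eqref{coupling}, then $\eps'$ from Lemma \ref{lem:harnack}, and then an integer $J\ge1/(\eps^3\eps')$. Let $\varphi:X^N\to[0,1]$ and $\varphi_j=\cR^j\varphi$. As $j$ decreases from $J$ to $0$, $\varphi_j(\hat x_{n_j})$ is a martingale with values in $[0,1]$. So there is a $j\in\{1,\dots,J\}$ with
\[
\E\bigl(\varphi_{j-1}(\hat x_{n_{j-1}})-\varphi_j(\hat x_{n_j})\bigr)^2\le1/J .
\]
Let $E_x=\{y:|\varphi_{j-1}(y)-\varphi_j(x)|>\eps\}$. By Markov's inequality, $x=\hat x_{n_j}$ satisfies $\cR(x,E_x)\le\eps'$ with probability at least $1-\eps$. If the event in \eqref{coupling} also occurs, Lemma \ref{lem:harnack} gives $\cR(x',E_x)\le\eps$, and hence $|\varphi_j(x')-\varphi_j(x)|\le2\eps$. Therefore
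\[
|\E\varphi(\hat x_{n_0})-\E\varphi_j(x')|\le4\eps .
\]
By \eqref{lawx} and Step 3, $\E\varphi_j(x')=\pi^N(f_0\varphi)+o(1)$, uniformly in $\varphi$ and in $j\le J$.
\end{proof}

\subsection{Return to the original chain}
Put
\[
k=\lfloor k_N(t_N)\rfloor,\qquad n_0=\lfloor(t_N-N^{-1/50})/\delta\rfloor,\qquad l=k-\lfloor k_N(n_0\delta)\rfloor .
\]
Near $t_N$ we have $u(t)\to0$, so $\delta l$ has order $N^{-1/50}$. By \eqref{clock}, $k-\tau_{n_0}=l(1+O(N^{-1/50}))$ w.h.p. The strong Markov property, Proposition \ref{prop:jump}, Lemma \ref{lem:time} and reversibility give, uniformly over $\varphi:X^N\to[0,1]$,
\begin{align*}
\E\varphi(x^{k,N})&=\E\bigl[P^{k-\tau_{n_0}}\varphi(\hat x_{n_0});\ \tau_{n_0}\le k\bigr]+o(1)\\
&=\pi^N(f_0\,P^l\varphi)+o(1)=\pi^N(\varphi\,P^lf_0)+o(1).
\end{align*}
In $l$ steps the chain makes at most $l=o(1/\delta)$ jumps. By the process convergence in Step 3, $\mu\cdot Z$ changes by $o(1)$ in probability over these steps when the chain starts from $\pi^N$. By uniform integrability, $P^lf_0-f_0\to0$ in $L^1(\pi^N)$. Hence
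\[
d_N(k)=\tfrac12\pi^N(|f_0-1|)+o(1)\longrightarrow\tfrac12\E\bigl|e^{DG_0-D^2/2}-1\bigr|=2\Phi(D/2)-1 .
\]
This is \eqref{goal}. \qed

\section{Proofs of Corollary \ref{cor} and Theorem \ref{thm:opt}}\label{sec:proof3}
\begin{proof}[Proof of Corollary \ref{cor}]
Let $D_N(t_N)=1$. The function $\log D_N$ decreases at a rate bounded above and away from zero, and $\delta k_N'(t)$ is bounded for $t=t_N+O(1)$. So Theorem \ref{thm:cutoff} gives
\begin{equation}\label{kmix}
\kmix(\eps)=k_N(t_N)+O(1/\delta).
\end{equation}

(i) Here $\sigma\le N^{-1/5}$. For $t=O(\log N)$, Lemma \ref{lem:am} gives
\[
v(t)=v(0)e^{-2t}\bigl(1+O(N^{-1/6})\bigr),\qquad 1/a_\sigma(u(t))=\exp(\varrho e^{-2t})\bigl(1+O(N^{-1/7})\bigr).
\]
Let $t=t_N+O(1)$. Then $NS^{0,N}e^{-2t}=O(1)$ and $t\to\infty$, so $N(v(0)^2-1)e^{-4t}\to0$. Since $\int_0^\infty(\exp(\varrho e^{-2r})-1)\,dr=\vartheta(\varrho)$, we obtain
\[
D_N(t)^2=|\xo|^2e^{-2t}+\tfrac N2e^{-4t}+o(1),\qquad \delta k_N(t)=t+\vartheta(\varrho)+o(1).
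\]
Both claims follow. Monotonicity extends \eqref{profile} to values of $k$ outside this window.

(ii) Here $u(0)\to0$, so $a_\sigma(u(t))\to a(\ell)$ uniformly in $t$. Also $\sqrt N|v(0)|\le N^{o(1)}$, so $t_N=\frac12\log N+O(1)$.

(iii) Here $u(0)$ has order $N^{1/3}$. Fix a large $M$. Since $|m_\sigma(u)-u|\le\sigma^2/2$, the solution reaches $M$, and then $1/M$, at times $\frac16\log N+O(1)$. Before the first of these times $a_\sigma(u)$ is close to $1$. After the second, $a_\sigma(u)$ is close to $a(\ell)$ and the decay rate of $u$ is close to $2\kappa(\ell)$. The errors vanish as $N\to\infty$ and then $M\to\infty$.

At time $\frac16\log N$, the quantities $|\xo|e^{-t}$ and $\sqrt Nv(t)$ have orders $N^{1/3}$ and $N^{1/6}$. The remaining time until $t_N$ is therefore $(\max\{\frac13,\frac1{12\kappa(\ell)}\}+o(1))\log N$. Now use \eqref{kmix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
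Put $\beta=\delta^2N$ in case (i), and $\beta=\delta^3N$ in cases (ii) and (iii). We must show that the stated step sizes attain the stated values, and that no sequence of step sizes does better. Passing to subsequences, either $\beta\ge c\log N$ or $\beta=o(\log N)$. In the first situation, Lemma \ref{lem:large} shows that $\kmix(\eps)$ exceeds the stated value by a positive power of $N$. So let $\beta=o(\log N)$. Then Assumption \ref{ass:step} holds.

In case (i), put $L_N=\frac14\log(N+|\xo|^4)$, which has order $\log N$. Corollary \ref{cor}(i) gives
\[
\kmix(\eps)\sim\sqrt{\frac{(1-S^{0,N})N}{2}}\;\frac{L_N+\vartheta(\varrho)}{\sqrt\varrho}.
\]
As $\varrho\to\infty$ we have $\vartheta(\varrho)\sim e^\varrho/(2\varrho)$. At $\varrho=\log\log N$, which corresponds to $\delta^*$, the last fraction is thus asymptotic to $L_N/\sqrt{\log\log N}$. Fix $r>1$. For $\varrho\le r\log\log N$ the fraction is at least $L_N/\sqrt{r\log\log N}$, and for larger $\varrho$ it exceeds $L_N$. This proves (i).

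In cases (ii) and (iii) we may assume that $\beta$ converges in $[0,\infty]$. If the limit is $0$, then \eqref{kmix} gives $\kmix(\eps)\ge c\delta^{-1}\log N\gg N^{1/3}\log N$. If it is positive and finite, Corollary \ref{cor} gives the lower bounds with constants $c_1$ and $c_2$. Equality holds at $\ell_1$ and at $\ell_2$, the latter because $\kappa(\ell_2)>1/4$.

It remains to treat $\sigma\to\infty$. Let $t_1$ be the first time at which $u\le1$, and put $T=t_1+\frac1{20}\log N$. By \eqref{b}, $T\le K\log N=N^{o(1)}$, so Lemma \ref{lem:poly} applies. We claim that w.h.p.\ the points $\hat x_n$, $n\le T/\delta$, all lie in a set of vanishing $\pi^N$-measure.

In case (iii), $u(t)\ge N^{-1/10}$ on $[0,T]$, and so $v(t)\ge N^{-13/30-o(1)}$. By Lemma \ref{lem:radius} and \eqref{Vwh}, the set $\{V\ge N^{-9/20}\}$ will do. In case (ii), $t_1=0$ and $(1-\delta)^n|\xo|\ge cN^{9/20}$. By \eqref{wbar}, with $e=\xo/|\xo|$, the variable $e\cdot w_n$ differs from this number by $O(\delta\sqrt N)$ in $L^2$. Chebyshev's inequality and a union bound over the $O(N^{1/3}\log N)$ values of $n$ show that the set $\{x:e\cdot x\ge N^{2/5}\}$ will do.

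By the claim, \eqref{clock} and the bound $a_\sigma(u)\le e^{u/2-\sigma^2/8}$ on $[t_1,T]$,
\[
\kmix(\eps)\ge c\,\delta^{-1}e^{\sigma^2/8}\log N\ge c\,\sigma^{-2/3}e^{\sigma^2/8}N^{1/3}\log N\gg N^{1/3}\log N .\qedhere
\]
\end{proof}

\appendix
\section{Lower Bounds for Large Step Sizes}\label{app:large}
\begin{lemma}\label{lem:large}
In the setting of Theorem \ref{thm:opt}, let $\beta=\delta^2N$ in case (i) and $\beta=\delta^3N$ in cases (ii) and (iii). If $\liminf\beta/\log N>0$, then $\kmix(\eps)\ge N\wedge(\delta^{-1}e^{c\beta})$ for some $c>0$ and all large $N$.
\end{lemma}
\begin{proof}
We show that w.h.p.\ the chain stays in a set of vanishing $\pi^N$-measure for the stated number of steps.

Suppose that $\delta\ge1$. A centred ball has the largest Gaussian measure among its translates. So a proposal from any state lands in $\{|y|^2\le3N/2\}$ with probability at most $\Pb(2|\xi|^2\le3N/2)\le e^{-cN}$. W.h.p., for $N$ steps the chain is therefore either at $\xo$ or outside this ball. From now on let $\delta\le1$.

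\emph{Cases (i) and (ii).} Let $e$ be a unit vector along $\xo$. Let $\cB$ be the set of $x$ with $\|x-\xo\|\le\delta^{-1/2}$ that also satisfy
\[
V(x)\le-\tfrac12(1-S^0)\quad\text{in case (i)},\qquad\quad |V(x)|\le\tfrac18\delta\ \text{ and }\ e\cdot x\ge\tfrac12\sqrt N\quad\text{in case (ii)}.
\]
Then $\pi^N(\cB)\to0$. Let $x\in\cB$. We have $\E e^{r\chi}\le e^{r^2/2}$ for $r\ge0$, so \eqref{G} gives $\log\E e^{rQ_0(x,\xi)}\le-cr\beta+Cr^2\beta$. By \eqref{polyQ} with $p=2$, $|Q(x,\xi)-Q_0(x,\xi)|\le C(1+\|\xi\|^2)$. For a small fixed $r\in(0,1)$, Cauchy--Schwarz gives
\[
\bar\alpha(x)\le\E e^{rQ(x,\xi)}\le Ce^{-c\beta}.
\]

W.h.p., in each of the first $N$ steps the quantities $\|\xi\|$, $|e\cdot\xi|$, $|G_1|$ and $|\chi|$ are at most $\log N$. On this event, a move from $x\in\cB$ to $y$ satisfies
\begin{gather*}
\|y-x\|\le C\sqrt\delta\log N,\qquad |e\cdot(y-x)|\le C\bigl(\delta\sqrt N+\sqrt\delta\log N\bigr),\\
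|V(y)-V(x)|\le C\bigl(\delta|V(x)|+\delta^2+\sqrt{\delta/N}\log N\bigr).
\end{gather*}
Sum these bounds over at most $\delta^{-1}\log^{-2}N$ moves. The first two sums are $o(\delta^{-1/2})$ and $o(\sqrt N)$. The third is $o(1)$ in case (i) and $o(\delta)$ in case (ii). So leaving $\cB$ takes more than $\delta^{-1}\log^{-2}N$ acceptances. The expected number of acceptances from $\cB$ in $k$ steps is at most $Cke^{-c\beta}$. Markov's inequality gives the claim, after decreasing $c$.

\emph{Case (iii).} We first bound the size of the chain. An accepted move from $\xo$ has density at most $q(y,\xo)/\pi^N(\xo)\le N^{N/2}$ relative to $\pi^N$. By invariance of $\pi^N$, the law of $x^{k,N}$ is at most $kN^{N/2}\pi^N$ off the point $\xo$. Also $\pi^N(|x|^2>8N\log N)\le C^NN^{-N}$. So w.h.p.\ $|x^{k,N}|^2\le8N\log N$ for all $k\le N$, and we need only consider such states.

Let $\Pi$ project onto the span of those $\phi_j$, $j\le N$, for which $j^s\lambda_j\le N^{-1/2}\log N$. Let $N'$ be its rank. By \eqref{trace} and the bound on $\|\xo\|$, both $N-N'$ and $|\xo-\Pi\xo|^2$ are $O(N/\log^2N)$. Since $\nabla\Psi$ is Lipschitz,
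\[
|\Pi g(x)|\le N^{-1/2}\log N\,\|g(x)\|_*\le\log^2N .
\]
Put $R(x)=|\Pi x|^2/N'-1$, $c_0=\min\{\frac14,\frac12(S^0-1)\}$ and $r(x)=R(x)\wedge c_0\delta$. Then $r(\xo)=c_0\delta$, whereas $\pi^N(r\ge c_0\delta/2)\to0$.

Suppose that $r=r(x)\ge0$. The projected proposal $\Pi y$ is Gaussian with covariance $2\delta I$, and its mean has length at least
\[
\bigl((1-\delta)\sqrt{N'(1+r)}-\delta\log^2N\bigr)_+ .
\]
The variable $R(y)$ increases stochastically with this length, so for a lower bound we may assume equality. Then
\[
\E R(y)\ge(1-\delta)^2(1+r)+2\delta-1-o(\delta^2)\ge r+\delta^2/3,
\]
and the lower tail of $R(y)$ is sub-Gaussian with variance parameter $C\delta/N$. Consequently
\[
\E\bigl(r(x)-r(y)\bigr)_+\le C\sqrt{\delta/N}\,e^{-c\beta}\le C\delta^2e^{-c\beta}.
\]
A rejection does not change $r$. By Markov's inequality, $r$ falls below $c_0\delta/2$ within $k\le N$ steps with probability at most $Ck\delta e^{-c\beta}+o(1)$. Decreasing $c$ completes the proof.
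\end{proof}

\end{document}
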